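\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Inverse Problem}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Three-Interval Problem]{The Three-Interval Problem for Schr\"{o}dinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"{o}dinger operator on $(0,\pi)$ whose $L^1$-potential is known except on a subinterval of length $\ell$ in arbitrary position. We prove that eigenvalues of density greater than $6\ell/\pi$ leave at most two possible potentials, even if each eigenvalue comes from its own boundary conditions at both endpoints. The numbers six and two are optimal. It follows that a confining potential on the line has at most one nonzero compactly supported isospectral perturbation. For one full spectrum we find the exact range of intervals in which there are never more than two solutions, and we prove that the number of solutions is finite whenever the unknown interval is shorter than one of the two known ones.
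\end{abstract}
\maketitle

\section{\bf Introduction}

This paper is about the Schr\"{o}dinger equation
\begin{equation}\label{eq}
 -u''+qu=zu
\end{equation}
on $(0,\pi)$, where $q\in L^1(0,\pi)$ is real-valued, with separated boundary conditions
\begin{align*}
 &u(0)\cos\alpha-u'(0)\sin\alpha=0,\\
 &u(\pi)\cos\beta+u'(\pi)\sin\beta=0,
\end{align*}
$\alpha,\beta\in[0,\pi)$. We write $\sigma_{\alpha,\beta}(q)$ for the spectrum. The size of a set $\Lambda$ of eigenvalues is measured by its density
\[
 d(\Lambda):=\limsup_{t\to\infty}\frac{\#(\Lambda\cap(0,t])}{\sqrt t},
\]
so that one spectrum has density $1$.

Borg \cite{BOR} showed that two spectra with a common boundary condition at one endpoint determine $q$. Marchenko \cite{MAR} showed the same for one spectrum with its norming constants. Hatino\u{g}lu \cite{HAT} combined the two results: each eigenvalue of the second spectrum can be exchanged for the norming constant with the same index.

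Hochstadt and Lieberman \cite{HL} proved that one spectrum is enough if $q$ is known on $(0,\pi/2)$. Gesztesy and Simon \cite{GS} proved that if $q$ is unknown only on $(\pi-\ell,\pi)$, then a part of one spectrum of density about $2\ell/\pi$ is enough. Together with del Rio \cite{DGS} they also treated parts of several spectra.

Horv\'{a}th \cite{HOR} explained these results by a single criterion. If the unknown interval is $(\pi-\ell,\pi)$ and the Dirichlet condition is kept at $\pi$, then eigenvalues determine $q$ exactly when an associated exponential system is complete on $(-2\ell,2\ell)$. Horv\'{a}th and S\'{a}f\'{a}r \cite{HS} included norming constants.

In all these theorems the unknown interval reaches an endpoint at which the boundary condition is fixed, and the data are linear conditions on one Weyl function. The case of an unknown interval lying between two known ones is called the \emph{three-interval problem}. Here uniqueness can fail however short the unknown interval is, because of the reflection $x\mapsto\pi-x$. Makarov and Poltoratski \cite{MP} parametrized the pairs of operators with the same three-interval data and found that reflections account for only some of them. They also proved uniqueness for a class of operators close to even ones, and raised questions about the relation of the problem to Horv\'{a}th's theorem; see also the recent survey \cite{MPZ}. We know of no earlier result that bounds the ambiguity for an arbitrary potential, except by discarding one of the two known intervals. This leads to the following question.

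\begin{problem}
Suppose that $q$ is known outside an interval of length $\ell$ in arbitrary position. How many potentials can share given eigenvalues? Does a set of eigenvalues of density proportional to $\ell$ bound their number?
\end{problem}

Our main result, Theorem \ref{main}, gives a sharp answer to the second question. If the exponential system associated with the eigenvalues is complete on $(-6\ell,6\ell)$, in particular if their density exceeds $6\ell/\pi$, then there are \emph{at most two} potentials. Nothing is assumed about $q$ beyond summability, and both boundary conditions may change from one eigenvalue to the next. By Theorem \ref{six}, no smaller constant can replace $6$, and no density guarantees uniqueness. One suitably chosen norming constant removes the ambiguity (Corollary \ref{one}). Since the known part of the operator plays no role, the theorem also applies on the real line: a potential tending to $+\infty$ has at most one nonzero compactly supported perturbation that preserves the spectrum (Corollary \ref{line}).

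For one full spectrum more is true. Let $q$ be known on $(0,a)\cup(\pi-b,\pi)$ with $0<b\le a$. Theorems \ref{full} and \ref{examples} add the last three lines to the Hochstadt--Lieberman theorem in the following table.
\begin{center}
\begin{tabular}{l|l}
 condition & potentials with the same data\\ \hline
 $2a\ge\pi$ & one, and the condition is sharp\\
 $2a+b/2\ge\pi$ & at most two, and the condition is sharp\\
 $2a+b>\pi$ & finitely many\\
 $2a+2b<\pi$ & there can be a continuum
\end{tabular}
\end{center}
Thus there are at most two solutions if $\ell\le\pi/5$ and finitely many if $\ell<\pi/3$, wherever the unknown interval lies. We do not decide finiteness in the range $2a+b\le\pi\le2a+2b$.

The common idea of the proofs is to compare three solutions instead of two. This eliminates the known parts of the operator from the equations.

The rest of the paper has the following structure.
\begin{itemize}
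 \item In Section 2 we introduce transfer matrices, Weyl functions and their estimates.
 \item In Section 3.1 we state the classical theorems that we use, and in Section 3.2 the results closest to ours.
 \item In Section 4.1 we prove the main result and its corollaries.
 \item In Section 4.2 we treat one full spectrum.
 \item In Section 4.3 we construct the examples that show sharpness.
 \item In Appendix A we collect the required facts about entire functions.
\end{itemize}

\section{\bf Preliminaries}

\subsection{\bf The transfer matrix}
Potentials are real-valued and are identified if they agree a.e. Throughout,
\[
 z=k^2,\qquad y=|\Im k|,\qquad F[k]:=F(k^2).
\]
For $\tau\ge0$ let $\B_\tau$ be the Banach space of entire functions $F(z)$ with $F[k]=O(e^{\tau y})$, normed by $\|F\|:=\sup_{k\in\mathbb R}|F[k]|$. A \emph{ray} is a half-line $\arg k=\theta$ with $\pi/4<\theta<\pi/2$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. A subscript $j$ on an object means that it belongs to the potential $q_j$.

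\begin{definition}
The transfer matrix of an interval $I=(x_0,x_1)$ is the matrix $T_I(z)$ that maps $(u(x_0),u'(x_0))^t$ to $(u(x_1),u'(x_1))^t$ for all solutions of \eqref{eq}. We put $T:=T_{(0,\pi)}$.
\end{definition}

It is entire, real for real $z$, and has determinant $1$. If $I$ has length $\ell$, then for $|k|\ge1$
\begin{equation}\label{Tasy}
 T_I=\begin{pmatrix}\cos k\ell&k^{-1}\sin k\ell\\-k\sin k\ell&\cos k\ell\end{pmatrix}
 +e^{\ell y}\begin{pmatrix}O(|k|^{-1})&O(|k|^{-2})\\O(1)&O(|k|^{-1})\end{pmatrix}.
\end{equation}
For this and the other standard facts of this section see \cite{MAR} or \cite[Chapter 9]{TES}.

Given $\alpha,\beta$, define entire functions $A,B,D$ by
\begin{equation}\label{ABD}
 \begin{pmatrix}A&D\\ *&B\end{pmatrix}:=
 \begin{pmatrix}\cos\beta&\sin\beta\\-\sin\beta&\cos\beta\end{pmatrix}T
 \begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix}.
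\end{equation}
The zeros of $D$ are simple and form the spectrum $\sigma_{\alpha,\beta}=\{\lambda_n\}_{n\ge1}$. In other words, $\lambda$ is an eigenvalue exactly when $T(\lambda)$ maps the line spanned by $(\sin\alpha,\cos\alpha)^t$ to the line spanned by $(-\sin\beta,\cos\beta)^t$.

Put $\iota_\alpha=0$ if $\alpha=0$ and $\iota_\alpha=1$ otherwise. Then $\sqrt{\lambda_n}=n-(\iota_\alpha+\iota_\beta)/2+o(1)$. On the set $\K:=\{k:\operatorname{dist}(k,\frac12\mathbb Z)\ge\frac14\}$ we have, for large $|k|$,
\begin{equation}\label{Dasy}
 |D|\asymp|k|^{\iota_\alpha+\iota_\beta-1}e^{\pi y}.
\end{equation}
The leading term of $D$ on a ray does not depend on $q$. By Hadamard's theorem, $D$ is therefore determined by $\alpha$, $\beta$ and the spectrum.

\subsection{\bf The Weyl function and norming constants}
Let $s_z$ and $u_z$ be the solutions of \eqref{eq} with
\[
 s_z(0)=\sin\alpha,\quad s_z'(0)=\cos\alpha,\qquad u_z(\pi)=-\sin\beta,\quad u_z'(\pi)=\cos\beta .
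\]
For $|k|\ge1$, uniformly in $x$,
\begin{equation}\label{sol}
 s_z(x)=O(|k|^{\iota_\alpha-1}e^{xy}),\qquad u_z(x)=O(|k|^{\iota_\beta-1}e^{(\pi-x)y}).
\end{equation}

\begin{definition}
The Weyl function is $m_{\alpha,\beta}:=-A/D$. The point masses of the spectral measure are $\gamma_n:=\|s_{\lambda_n}\|_2^{-2}$. We call $B(\lambda_n)$ the two-sided norming constant of $\lambda_n$.
\end{definition}

At an eigenvalue $s_{\lambda_n}=B(\lambda_n)u_{\lambda_n}$. With $\dot D=dD/dz$ we have
\begin{equation}\label{hyp}
 A(\lambda_n)B(\lambda_n)=1,\qquad
 \frac{A(\lambda_n)}{\dot D(\lambda_n)}=\|s_{\lambda_n}\|_2^{-2},\qquad
 \frac{B(\lambda_n)}{\dot D(\lambda_n)}=\|u_{\lambda_n}\|_2^{-2}.
\end{equation}
The reflection $x\mapsto\pi-x$ interchanges $\alpha$ with $\beta$ and $A$ with $B$, and preserves $D$. For two potentials, integrating the derivative of the Wronskian gives
\begin{equation}\label{green}
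\begin{aligned}
 A_1D_2-A_2D_1&=\int_0^\pi(q_1-q_2)u_{1,z}u_{2,z}\,dx,\\
 B_1D_2-B_2D_1&=\int_0^\pi(q_1-q_2)s_{1,z}s_{2,z}\,dx.
\end{aligned}
\end{equation}

\section{\bf Inverse spectral theory with a partly known potential}

\subsection{Classical results}
We begin with two uniqueness theorems.

\begin{theorem}[Marchenko \cite{MAR}, {\cite[Section 9.4]{TES}}]\label{mar}
For given $\alpha,\beta$, the function $m_{\alpha,\beta}$ determines $q\in L^1(0,\pi)$.
\end{theorem}

\begin{theorem}[Hochstadt, Lieberman \cite{HL}]\label{hl}
For given $\alpha,\beta$, the spectrum $\sigma_{\alpha,\beta}$ and $q$ on $(0,\pi/2)$ determine $q\in L^1(0,\pi)$.
\end{theorem}

Marchenko's theorem has a local form.

\begin{theorem}[Simon \cite{SIM}; see also \cite{BEN,GS2}]\label{local}
Let $q_1,q_2\in L^1(0,\pi)$ and $0<a<\pi$. If the Weyl functions $m_{0,0}$ of $q_1$ and $q_2$ differ by $O(e^{-2ay})$ along a ray, then $q_1=q_2$ on $(0,a)$.
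\end{theorem}

Our examples rest on the following existence theorem.

\begin{theorem}[P\"{o}schel, Trubowitz \cite{PT}]\label{pt}
Let $\lambda_1<\lambda_2<\cdots$ and $\rho_n>0$ satisfy $\{\lambda_n-n^2\}\in l^2$ and $\{n\log\rho_n\}\in l^2$. Then there is $q\in L^2(0,\pi)$ for which, with $\alpha=\beta=0$, the spectrum is $\{\lambda_n\}$ and $A(\lambda_n)=(-1)^n\rho_n$.
\end{theorem}

\subsection{Some more recent results}
The next two theorems are not used in our proofs. They are the one-sided counterparts of our main result.

\begin{theorem}[Gesztesy, Simon \cite{GS}]\label{gs}
Let $0<\ell<\pi/2$ and let $\Lambda\subset\sigma_{\alpha,\beta}$ satisfy
\[
 \#\{\lambda\in\Lambda:\lambda\le t\}\ge\frac{2\ell}{\pi}\,\#\{\lambda\in\sigma_{\alpha,\beta}:\lambda\le t\}+\frac12-\frac\ell\pi
\]
for all large $t$. Then $\Lambda$ and $q$ on $(0,\pi-\ell)$ determine $q\in L^1(0,\pi)$.
\end{theorem}

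\begin{theorem}[Horv\'{a}th \cite{HOR}, the case $p=2$]\label{hor}
Let $q\in L^2(0,\pi)$, $0<\ell\le\pi$ and $\lambda_n\in\sigma_{\alpha_n,0}$ with $\lambda_n\not\to-\infty$. These eigenvalues and $q$ on $(0,\pi-\ell)$ determine $q$ in $L^2(0,\pi)$ if and only if $\{e^{\pm i\mu x},e^{\pm i\sqrt{\lambda_n}x}\}$ is complete in $L^2(-2\ell,2\ell)$ for some $\mu\ne\pm\sqrt{\lambda_n}$.
\end{theorem}

Neither theorem holds for an interior interval.

\begin{example}[Gesztesy, Simon; see {\cite[Section 1]{MP}}]\label{refl}
Let $a<\pi/2$, and let $q(x)=q(\pi-x)$ hold on $(0,a)$ but not on all of $(0,\pi)$. Then $q(x)$ and $q(\pi-x)$ are distinct, agree outside $(a,\pi-a)$, and have the same spectrum $\sigma_{\alpha,\alpha}$ for every $\alpha$.
\end{example}

Makarov and Poltoratski \cite{MP} described all indeterminate pairs using two facts. The product of the left and right point masses depends only on the spectrum, which is \eqref{hyp}. Agreement of two potentials near an endpoint is equivalent to a gap in the Fourier transform of the difference of their spectral measures. We use both facts in Sections 4.2 and 4.3; Lemma \ref{interp} is a form of the second.

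\section{\bf The three-interval problem}

\subsection{\bf The main result with arbitrary boundary conditions}
For three potentials $q_1,q_2,q_3$ define the entire functions
\[
 \delta_{ij}:=\det(T_i-T_j)=2-\tr(T_i^{-1}T_j)
\]
and
\begin{equation}\label{Gamma}
 \Gamma:=(\delta_{12}+\delta_{13}-\delta_{23})^2-4\delta_{12}\delta_{13}+\delta_{12}\delta_{13}\delta_{23}.
\end{equation}
The function $\Gamma$ detects common eigenvalues for all separated boundary conditions at once.

\begin{lemma}\label{fricke}
(i) $\Gamma(z)=0$ if and only if there is a nonzero $v\in\mathbb C^2$ for which $T_1(z)v$, $T_2(z)v$ and $T_3(z)v$ are parallel.

(ii) If $q_1,q_2,q_3$ agree outside an interval $I$ of length $\ell$, then for $|k|\ge1$
\[
 \delta_{ij}=O(|k|^{-2}e^{2\ell y}),\qquad \Gamma=O(|k|^{-4}e^{6\ell y}).
\]
\end{lemma}

\begin{proof}
Put $X=T_1^{-1}T_2$, $Y=T_1^{-1}T_3$ and $t_{ij}=2-\delta_{ij}$. It is classical that $X,Y\in SL_2(\mathbb C)$ have a common eigenvector exactly when their commutator has trace $2$, and that
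\[
 \tr(XYX^{-1}Y^{-1})-2=t_{12}^2+t_{13}^2+t_{23}^2-t_{12}t_{13}t_{23}-4
\]
(Fricke's identity); see \cite[Section 2]{GOL}. Expanding the right side gives \eqref{Gamma}, which proves (i).

For (ii), write $T_j=T''T_{I,j}T'$, where $T'$ and $T''$ have determinant $1$ and do not depend on $j$. Then $\delta_{ij}=\det(T_{I,i}-T_{I,j})$, and the estimates follow from \eqref{Tasy}.
\end{proof}

The essential point is that $\Gamma$ cannot vanish identically. The corresponding statement for two potentials is false: two distinct transfer matrices can map some vector to parallel vectors for every $z$, and over $\mathbb C$ they always do.

\begin{lemma}\label{key}
If $q_1\ne q_2$, then $\delta_{12}\not\equiv0$. If $q_1,q_2,q_3$ are pairwise distinct, then $\Gamma\not\equiv0$.
\end{lemma}

\begin{proof}
We take $\alpha=\beta=0$ in \eqref{ABD}, and use the Weyl functions $m_j^-=-A_j/D_j$ and $m_j^+=B_j/D_j$ at the two endpoints. The proof has three steps.

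\underline{Step 1:} Find the exact rates of decay of $m_i^\pm-m_j^\pm$.

\underline{Step 2:} Express a common direction as a common point of hyperbolas centered at $(m_j^-,m_j^+)$.

\underline{Step 3:} Show that the rates leave no room for such a point.\\

\underline{Step 1.} For $i\neq j$ let $a_{ij},b_{ij}\ge0$ be the largest numbers such that $q_i=q_j$ on $(0,a_{ij})$ and on $(\pi-b_{ij},\pi)$. Since $q_i\ne q_j$,
\begin{equation}\label{ab}
 a_{ij}+b_{ij}<\pi .
\end{equation}
By \eqref{Dasy}, \eqref{sol} and \eqref{green}, on every ray
\begin{equation}\label{upper}
 m_i^--m_j^-=O(e^{-2a_{ij}y}),\qquad m_i^+-m_j^+=O(e^{-2b_{ij}y}).
\end{equation}
The functions in \eqref{green} belong to $\B_{2\pi}$, and are not identically zero by Theorem \ref{mar}. Theorem \ref{cart}(iii) and \eqref{Dasy} therefore give a ray along which all the quantities $y^{-1}\log|m_i^\pm-m_j^\pm|$ have finite limits. These limits are at most $-2a_{ij}$ and $-2b_{ij}$ by \eqref{upper}. They cannot be smaller, by Theorem \ref{local} and the maximality of $a_{ij}$ and $b_{ij}$. So along this ray
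\begin{equation}\label{exact}
 |m_i^--m_j^-|=e^{-2a_{ij}y+o(y)},\qquad |m_i^+-m_j^+|=e^{-2b_{ij}y+o(y)}.
\end{equation}
From now on $k$ is a large point of this ray. In particular, none of these differences vanishes.\\

\underline{Step 2.} Suppose that $\Gamma\equiv0$, or, in the case of two potentials, that $\delta_{12}\equiv0$. Then for each $k$ there is $v\ne0$ such that the vectors $T_jv$ are parallel. In the second case we can arrange $T_1v=T_2v$.

The first coordinate of $v$ is not zero, since otherwise the numbers $m_j^+$ would coincide. So let $v=(1,\mu)^t$. The first coordinate of $T_jv$ is $D_j(\mu-m_j^-)$. If it vanished for one $j$, it would vanish for all $j$, and the numbers $m_j^-$ would coincide. Hence all $T_jv$ are parallel to one vector $(1,\nu)^t$. Since $\det T_j=1$, this means that
\[
 (\mu-m_j^-)(m_j^+-\nu)=D_j^{-2}.
\]
Put $p_j=|\mu-m_j^-|$ and $r_j=|\nu-m_j^+|$. By \eqref{Dasy},
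\begin{equation}\label{E}
 p_jr_j\asymp E:=|k|^2e^{-2\pi y}.
\end{equation}

\underline{Step 3.} After passing to a sequence $k\to\infty$ and renumbering the potentials, we may assume that $p_i\le p_j$ for $i<j$. For $i<j$ we then have $r_j\le Cr_i$, and so
\[
 |m_i^--m_j^-|\,|m_i^+-m_j^+|\le(p_i+p_j)(r_i+r_j)\le C'p_jr_i\le C''E\,\frac{p_j}{p_i}.
\]
By \eqref{ab} and \eqref{exact}, the left side divided by $E$ tends to infinity. Using \eqref{E} once more, we obtain
\begin{equation}\label{ratios}
 p_i/p_j\to0,\qquad r_j/r_i\to0\qquad(i<j).
\end{equation}
If $T_1v=T_2v$, then $|D_1|p_1=|D_2|p_2$, which contradicts \eqref{ratios}. This proves the first claim.

For three potentials, \eqref{ratios} gives
\begin{equation}\label{middle}
 |m_1^--m_2^-|\,|m_2^+-m_3^+|=(1+o(1))\,p_2r_2\asymp|k|^2e^{-2\pi y}.
\end{equation}
Comparison with \eqref{exact} shows that $a_{12}+b_{23}=\pi$. But then \eqref{upper} says that the left side of \eqref{middle} is $O(e^{-2\pi y})$. This is a contradiction.
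\end{proof}

We can now prove the main result. The position of $\lambda_n$ within its spectrum is not part of the data.

\begin{theorem}\label{main}
Let $q\in L^1(0,\pi)$, let $I\subseteq(0,\pi)$ be an interval of length $\ell$, and let $\lambda_n\in\sigma_{\alpha_n,\beta_n}(q)$, $n\ge1$, with arbitrary $\alpha_n,\beta_n\in[0,\pi)$. Suppose that
\[
 \{e^{\pm i\sqrt{\lambda_n}x}\}_{n\ge1}\quad\text{is complete in }L^2(-6\ell,6\ell),
\]
which holds in particular if $d(\{\lambda_n\})>6\ell/\pi$. Then there is at most one potential $\widetilde q\ne q$ in $L^1(0,\pi)$ such that $\widetilde q=q$ outside $I$ and $\lambda_n\in\sigma_{\alpha_n,\beta_n}(\widetilde q)$ for all $n$.
\end{theorem}

\begin{proof}
Suppose that three distinct potentials have these data. The three matrices $T_j(\lambda_n)$ map $(\sin\alpha_n,\cos\alpha_n)^t$ to multiples of $(-\sin\beta_n,\cos\beta_n)^t$. Hence $\Gamma(\lambda_n)=0$ for all $n$, by Lemma \ref{fricke}(i). By Lemma \ref{fricke}(ii) and the Paley--Wiener theorem,
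\[
 \Gamma[k]=\int_{-6\ell}^{6\ell}g(x)e^{ikx}\,dx,\qquad g\in L^2(-6\ell,6\ell).
\]
Completeness gives $g=0$, contrary to Lemma \ref{key}. The density condition implies completeness by Theorem \ref{lev}.
\end{proof}

\begin{remark}
By the Beurling--Malliavin theorem \cite{BM}, it is also enough that the exterior Beurling--Malliavin density of $\{\pm\sqrt{\lambda_n}\}$ exceeds $6\ell/\pi$. If all $\lambda_n$ come from one spectrum, Theorem \ref{main} is a three-interval version of Theorem \ref{gs}. Note that Theorem \ref{gs} gives nothing when $I$ contains $\pi/2$ in its interior.
\end{remark}

\begin{remark}
The boundary conditions must be separated. All translates of a $\pi$-periodic potential have the same spectra for all quasi-periodic boundary conditions on $(0,\pi)$.
\end{remark}

One more number gives uniqueness.

\begin{corollary}\label{one}
Under the assumptions of Theorem \ref{main}, call $n$ exceptional if the data of the theorem, together with the two-sided norming constant of $\lambda_n\in\sigma_{\alpha_n,\beta_n}$, do not determine $q$. Then not all $n$ are exceptional, and the eigenvalues with exceptional indices have density at most $2\ell/\pi$.
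\end{corollary}

\begin{proof}
We may assume that there is a second solution $q_2$ besides $q_1=q$. If $n$ is exceptional, then the matrices \eqref{ABD} of $q_1$ and $q_2$, formed with $\alpha_n,\beta_n$, have the same second column at $\lambda_n$. Hence $\delta_{12}(\lambda_n)=0$. By Lemmas \ref{fricke} and \ref{key}, $\delta_{12}[k]$ is the Fourier transform of a nonzero function in $L^2(-2\ell,2\ell)$. The claims follow from completeness and Theorem \ref{lev}.
\end{proof}

\begin{corollary}\label{line}
Let $V\in L^1_{\rm loc}(\mathbb R)$ be real-valued, with $V(x)\to+\infty$ as $|x|\to\infty$. There is at most one nonzero, real-valued, compactly supported $W\in L^1(\mathbb R)$ such that $-d^2/dx^2+V+W$ and $-d^2/dx^2+V$ have the same spectrum in $L^2(\mathbb R)$.
\end{corollary}

\begin{proof}
Suppose that $W_1$ and $W_2$ are two such functions, both supported in a bounded interval $I$. For a common eigenvalue $\lambda$, the solution that is square integrable near $-\infty$ is unique up to a factor, and to the left of $I$ it is the same for $V$, $V+W_1$ and $V+W_2$. The same holds at $+\infty$. So $\lambda$ is an eigenvalue of all three restrictions to $I$, with the same separated boundary conditions.

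By the min-max principle, the spectrum has density at least that of the Dirichlet spectrum on $(-L,L)$, which is $2L/\pi$, for every $L$. Its density is therefore infinite. After rescaling $I$ to $(0,\pi)$ we obtain a contradiction with Theorem \ref{main}.
\end{proof}

The proof works for any prescribed subset of the spectrum of infinite density. A nonzero $W$ does exist if $V$ is even outside a compact set but not even.

\subsection{\bf One full spectrum}
Fix $\alpha,\beta$ and $a,b>0$ with $a+b<\pi$. By reflection we may assume $b\le a$.

\begin{definition}
$\Iso_{a,b}(q)$ is the set of all $\widetilde q\in L^1(0,\pi)$ such that $\widetilde q=q$ on $(0,a)\cup(\pi-b,\pi)$ and $\sigma_{\alpha,\beta}(\widetilde q)=\sigma_{\alpha,\beta}(q)$.
\end{definition}

By Theorem \ref{hl}, only the case $a<\pi/2$ is of interest. We assume this and put
\[
 \tau=\pi-2a,\qquad\tau'=\pi-2b,\qquad\eta=\pi-2\tau-\tau'=2(2a+b-\pi).
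\]
Adding a constant to the potentials, we also assume that the spectrum $\{\lambda_n\}$ is positive. All elements of $\Iso_{a,b}(q)$ have the same function $D$. For $q_i,q_j\in\Iso_{a,b}(q)$ let
\[
 f_{ij}:=A_i-A_j,\qquad g_{ij}:=B_i-B_j .
\]
By Theorem \ref{mar}, $f_{ij}\not\equiv0$ if $q_i\ne q_j$. From \eqref{Dasy}, \eqref{sol} and \eqref{green} we get, for large $k\in\K$,
\begin{equation}\label{fg}
 |f_{ij}|\le|k|^{\iota_\beta-\iota_\alpha-1}e^{\tau y}\omega(y),\qquad
 |g_{ij}|\le C|k|^{\iota_\alpha-\iota_\beta-1}e^{\tau'y}.
\end{equation}
Here $\omega(y)=C\int_a^\pi|q_i-q_j|e^{-2(x-a)y}dx$ is bounded and tends to $0$ as $y\to\infty$. By the maximum principle, $f_{ij}\in\B_\tau$.

By \eqref{hyp}, the points $(A_j(\lambda_n),B_j(\lambda_n))$ lie on one branch of a hyperbola. The next lemma uses the area of the triangle formed by three of them. This device is familiar from the study of lattice points on short arcs and on modular hyperbolas; for the latter problem see \cite{CG}.

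\begin{lemma}\label{orth}
Let $\eta\ge0$ and $q_1,q_2,q_3\in\Iso_{a,b}(q)$. The numbers $p_n:=1/(A_1A_2A_3\dot D)(\lambda_n)$ are positive, and for every $h\in\B_\eta$
\[
 \lim_{N\to\infty}\ \sum_{\lambda_n<(N+1/4)^2}p_n\,\big(f_{21}^2f_{31}f_{32}h\big)(\lambda_n)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{hyp}, each $A_j(\lambda_n)$ has the sign of $\dot D(\lambda_n)$, so $p_n>0$. Let
\begin{equation}\label{Omega}
 \Omega:=\det(1,A_j,B_j)_{j=1}^3=f_{21}g_{31}-f_{31}g_{21}.
\end{equation}
At $\lambda_n$ we have $B_j=1/A_j$, and the Vandermonde formula gives $\Omega=f_{21}f_{31}f_{32}/(A_1A_2A_3)$ there. Hence the terms of the sum are the residues of $\Omega f_{21}h/D$. By \eqref{Dasy} and \eqref{fg}, on the circle $|z|=(N+1/4)^2$ this function is at most $C\omega(y)/|z|$ in modulus. Its integral over the circle tends to $0$ by dominated convergence.
\end{proof}

For finiteness we need to know that solutions cannot accumulate. This will follow from a statement about entire functions.

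\begin{lemma}\label{gap}
Let $\kappa,\eps>0$ and $Y\in\B_\kappa$, $Y\not\equiv0$. There is $c>0$ with the following property. If $X\in\B_\kappa$, $X\not\equiv0$, and
\begin{equation}\label{XY}
 \|XY\varphi\|\le\|X^2\varphi\|\quad\text{for all $\varphi\in\B_\eps$ that are real on }\mathbb R,
\end{equation}
then $\|X\|\ge c$.
\end{lemma}

\begin{proof}
We may assume $\|Y\|\le1$. Suppose that \eqref{XY} holds for a sequence of functions $X$ with $1>\|X\|\to0$ and $X\not\equiv0$. All limits below are taken along this sequence, and we omit its index. Choose $R>0$ with
\[
 \max_{-R\le k\le R}|X[k]|=e^{-R}.
\]
Such an $R$ exists by continuity, and $R\to\infty$ because $e^{-R}\le\|X\|$.

The even entire function $\Phi(t)=6(t-\sin t)/t^3$ has exponential type $1$, is positive on $\mathbb R$ and tends to $0$ at $\pm\infty$. Moreover $\Phi'<0$ on $(0,\infty)$. Indeed, $-\Phi'(t)$ has the sign of $t-3\sin t/(2+\cos t)$, which vanishes at $0$ and has derivative $(1-\cos t)^2/(2+\cos t)^2$. We use the test function $\varphi[k]=\Phi(\eps k/R)^{\lfloor R\rfloor}$ and the even subharmonic functions
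\[
 U(\zeta)=\frac{\log|X[R\zeta]|}{R},\quad
 V(\zeta)=\frac{\lfloor R\rfloor}{R}\log|\Phi(\eps\zeta)|,\quad
 W(\zeta)=\frac{\log|Y[R\zeta]|}{R}.
\]
We have $U,W\le\kappa|\Im\zeta|$ and $\max_{[-1,1]}U=-1$. Let $\xi\ge0$ be a point where $2U+V$ attains its maximum over $\mathbb R$. Since $V(\xi)\ge2U(\xi)+V(\xi)\ge-2+V(1)$, the points $\xi$ stay bounded.

We first show that $U(\xi)\to0$. By \eqref{XY} and Theorem \ref{cart}(i),
\[
 U(\zeta)+V(\zeta)+W(\zeta)\le2U(\xi)+V(\xi)+(2\kappa+\eps)|\Im\zeta| .
\]
Fix $r>0$ and average over the disc $\Delta=\{|\zeta-\xi|<r\}$. Since $U+V$ is subharmonic,
\[
 U(\xi)\ge\frac1{\pi r^2}\int_\Delta W-(2\kappa+\eps)r .
\]
The convergence of the logarithmic integral of $Y$ (Theorem \ref{cart}(ii)) implies $W\to0$ in $L^1_{\rm loc}(\mathbb R)$. So we can choose real points $t$ with $|t-\xi|<r$ and $W(t)\to0$. The disc of radius $2r$ about $t$ contains $\Delta$, and on it $W-2\kappa r$ is subharmonic and nonpositive. Therefore
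\[
 \frac1{\pi r^2}\int_\Delta(W-2\kappa r)\ge4\,(W(t)-2\kappa r).
\]
Hence $\liminf U(\xi)\ge-(8\kappa+\eps)r$. As $r$ is arbitrary and $U(\xi)\le0$, we get $U(\xi)\to0$.

In particular $\xi>1$ eventually. Since $\xi$ is bounded, there is a constant $c_1>0$ such that eventually $V'\le-2c_1$ on $[\xi-\frac12,\xi]$. By the choice of $\xi$,
\[
 2U(\xi-t)\le V(\xi)-V(\xi-t)\le-2c_1t,\qquad0\le t\le\tfrac12 .
\]
Also $U\le0$ on $\mathbb R$. For $|\zeta|=r<\frac12$, the Poisson inequality of Theorem \ref{cart}(ii) now gives
\[
 U(\xi+\zeta)\le|\Im\zeta|\Big(\kappa-\frac{c_1}\pi\int_r^{1/2}\frac{t\,dt}{|\zeta+t|^2}\Big)
 \le|\Im\zeta|\Big(\kappa-\frac{c_1}{4\pi}\log\frac1{2r}\Big).
\]
Fix $r$ so small that the last bracket is at most $-1$. Averaging over $|\zeta|=r$ gives $U(\xi)\le-2r/\pi$, which contradicts $U(\xi)\to0$.
\end{proof}

The condition $2a+b>\pi$ in the next theorem says that the unknown interval is shorter than $(0,a)$. No bound on the norms of the potentials is assumed.

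\begin{theorem}\label{full}
Let $q\in L^1(0,\pi)$, $\alpha,\beta\in[0,\pi)$, $0<b\le a$ and $a+b<\pi$.

(i) If $2a+b/2\ge\pi$, then $\Iso_{a,b}(q)$ has at most two elements.

(ii) If $2a+b>\pi$, then $\Iso_{a,b}(q)$ is finite.
\end{theorem}

\begin{proof}
As above, assume $a<\pi/2$. In both parts $\eta>0$, and $3\tau\le\pi-\eta<\pi$.

The assumption of (i) means that $2\tau\le\eta$. Given three elements of $\Iso_{a,b}(q)$, we may therefore take $h=f_{31}f_{32}$ in Lemma \ref{orth}. This gives
\[
 \sum_np_n\,(f_{21}f_{31}f_{32})^2(\lambda_n)=0 .
\]
So the function $f_{21}f_{31}f_{32}\in\B_{3\tau}$ vanishes on the spectrum. By Theorem \ref{ds} it vanishes identically, and two of the three potentials coincide.

We prove (ii) in three steps.

\underline{Step 1:} Bound the weights $p_n$ uniformly over $\Iso_{a,b}(q)$.

\underline{Step 2:} Derive an inequality of the form \eqref{XY} for every triple.

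\underline{Step 3:} Apply compactness and Lemma \ref{gap}.\\

\underline{Step 1.} In this proof the constants $c,C>0$ do not depend on the elements of $\Iso_{a,b}(q)$. The restrictions of $s_{\lambda_n}$ to $(0,a)$ and of $u_{\lambda_n}$ to $(\pi-b,\pi)$ are the same for all these elements. By \eqref{Tasy} their $L^2$-norms are at least $c/n$. Hence $\|s_{\lambda_n}\|_2,\|u_{\lambda_n}\|_2\ge c/n$.

By \eqref{hyp}, $|\dot D(\lambda_n)|=\|s_{\lambda_n}\|_2\|u_{\lambda_n}\|_2$. Evaluating this for $q$ itself, we get $cn^{-2}\le|\dot D(\lambda_n)|\le C$. Then \eqref{hyp} gives $|A(\lambda_n)|,|B(\lambda_n)|\le Cn^2$ for every element. As $A(\lambda_n)B(\lambda_n)=1$, it follows that
\begin{equation}\label{weights}
 cn^{-2}\le|A(\lambda_n)|\le Cn^2,\qquad cn^{-6}\le p_n\le Cn^8 .
\end{equation}

\underline{Step 2.} Put $\eps=\eta/8$ and
\begin{equation}\label{S}
 S[k]=\Big(\frac{\sin(\eps k/6)}{\eps k/6}\Big)^6 .
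\end{equation}
Then $S\in\B_\eps$ and $|S(\lambda_n)|\le Cn^{-6}$. Take three elements of $\Iso_{a,b}(q)$ and a function $\varphi\in\B_\eps$ that is real on $\mathbb R$. Let $F=Sf_{21}$, $G=Sf_{31}$ and $w_n=p_n(S\varphi)^2(\lambda_n)$. The weights $w_n$ are nonnegative and summable. Since $f_{32}=f_{31}-f_{21}$, Lemma \ref{orth} with $h=S^6\varphi^2$ gives
\[
 \sum w_nF^2G^2=\sum w_nF^3G\le\frac12\sum w_nF^2G^2+\frac12\sum w_nF^4,
\]
where the functions are evaluated at $\lambda_n$. Thus $\sum w_nF^2G^2\le\sum w_nF^4$.

By \eqref{weights}, the right side is at most $C\|F^2\varphi\|^2$. Since $p_n\ge cS(\lambda_n)^2$, the left side is at least $c\sup_n(FGS^2\varphi)^2(\lambda_n)$. The function $FGS^2\varphi$ lies in $\B_{2\tau+5\eps}$, and $2\tau+5\eps<\pi$. So Theorem \ref{ds} gives
\begin{equation}\label{triple}
 \|FGS^2\varphi\|\le C_0\|F^2\varphi\|,
\end{equation}
with $C_0$ independent of the triple and of $\varphi$.\\

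\underline{Step 3.} Suppose that $q_1,q_2,\dots$ are distinct elements of $\Iso_{a,b}(q)$. By \eqref{weights} and a diagonal argument we may assume that $A_j(\lambda_n)$ converges as $j\to\infty$ for each $n$. Since $|(Sf_{jm})(\lambda_n)|\le Cn^{-4}$, Theorem \ref{ds} shows that $\|Sf_{jm}\|\to0$ as $j,m\to\infty$. Hence the limits
\[
 X_j:=\lim_{m\to\infty}Sf_{jm}
\]
exist in $\B_{\tau+\eps}$, and $\|X_j\|\to0$. As $X_i-X_j=Sf_{ij}\not\equiv0$ for $i\ne j$, at most one $X_j$ is zero. We discard it and renumber.

Apply \eqref{triple} to the triple $(q_m,q_j,q_1)$ and let $m\to\infty$. We find that every $X_j$ satisfies \eqref{XY} with the fixed nonzero function $Y=X_1S^2/C_0$. This contradicts Lemma \ref{gap} with $\kappa=\tau+3\eps$.
\end{proof}

\begin{remark}
Two elements $q_1\ne q_2$ of $\Iso_{a,b}(q)$ can share a point mass $\gamma_n$ only if $f_{12}(\lambda_n)=0$. They can share an eigenvalue $\lambda$ of a second spectrum $\sigma_{\alpha',\beta}$, $\alpha'\neq\alpha$, only if $f_{12}(\lambda)=0$. The zeros of $f_{12}$ have density at most $\tau/\pi<1$. So if $2a+b>\pi$, then finitely many suitably chosen data of either kind considered in \cite{HAT} complete the determination of $q$. If $2a+b/2\ge\pi$, one is enough.
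\end{remark}

\subsection{\bf Sharpness}
In this section $A,B,D$ and $\Iso_{a,b}$ refer to $\alpha=\beta=0$. We construct potentials from their spectral data, and control them near the endpoints with the following lemma.

\begin{lemma}\label{interp}
Let $q_1,q_2$ have the same Dirichlet spectrum $\{\lambda_n\}$, let $0<a<\pi/2$ and $F\in\B_{\pi-2a}$. If $A_1-A_2=F$ on $\{\lambda_n\}$, then $A_1-A_2\equiv F$ and $q_1=q_2$ on $(0,a)$. The same holds with $B$ in place of $A$ and $(\pi-a,\pi)$ in place of $(0,a)$.
\end{lemma}

\begin{proof}
The entire function $(A_1-A_2-F)/D$ is $O(|z|^{1/2})$ for large $k\in\K$, so it is constant. It tends to $0$ along a ray by \eqref{Dasy}, \eqref{sol}, \eqref{green} and dominated convergence. Hence $A_1-A_2\equiv F$. The Weyl functions differ by $F/D=O(|k|e^{-2ay})$, so Theorem \ref{local} applies to every $a'<a$. The last statement follows by reflection.
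\end{proof}

\begin{lemma}\label{three}
Let $t\in(0,\pi/4)$ be a rational multiple of $\pi$. Let $\psi(k)=tk+\psi_0$, where $\psi_0\in\mathbb R$ is such that $\cos3\psi(n)\ne0$ for all integers $n$. Let $a,b\in(0,\pi/2)$ satisfy
\[
 t<\pi-2a,\qquad\max(t,\pi-4t)<\pi-2b .
\]
Then there are three distinct potentials in $L^2(0,\pi)$ that have the same Dirichlet spectrum and agree on $(0,a)\cup(\pi-b,\pi)$. Moreover, there is a real entire function $w(k)$ such that, for real $k\to+\infty$,
\begin{align}
 \Gamma[k]&=\tfrac{27}{16}\,w^6\big(\sin^2(3\psi-\pi k)-\sin^23\psi+o(1)\big),\label{Gasy}\\
 (\delta_{12}+\delta_{13}+\delta_{23})[k]&=-w^2\big(\tfrac92+o(1)\big),\label{dasy}
\end{align}
where the error terms are real and continuous.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $t+2\eps\le\pi-2a$ and $\max(t,\pi-4t)+3\eps\le\pi-2b$. With $S$ given by \eqref{S} for this $\eps$, let $\chi(k)=\int_0^kS[x]\,dx\big/\int_0^\infty S[x]\,dx$. For real $\kappa,\vartheta$ the function
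\[
 \cos\vartheta\cos\kappa k-\chi(k)\sin\vartheta\sin\kappa k
\]
is even and entire, is bounded on $\mathbb R$, and has type at most $|\kappa|+\eps$. As $k\to+\infty$, it differs from $\cos(\kappa k+\vartheta)$ by $O(k^{-5})$, and the same holds for the derivatives. Let $\theta_j=2\pi j/3$, $j=1,2,3$. We obtain in this way even entire functions $c_j$ and $h_j$, of types at most $t+\eps$ and $\pi-4t+\eps$, with
\begin{equation}\label{ch}
\begin{aligned}
 c_j&=\cos(\psi+\theta_j)+O(k^{-5}),\\
 h_j&=-\tfrac12\cos(4\psi+\theta_j-\pi k)+O(k^{-5}).
\end{aligned}
\end{equation}
For an integer $n_0$ and a small $c_0>0$, to be chosen, let
\[
 w(k)=c_0\Big(\frac{\sin(\eps k/N)}k\Big)^N\prod_{n=1}^{n_0}(k^2-n^2),\qquad N=2n_0+6 .
\]
This function is even and has type $\eps$, and $w,w'=O(k^{-6})$ on $\mathbb R$.

For each $n>n_0$ consider three equations in real unknowns $P,Q,r$, with all functions evaluated at $k=n+r$:
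\begin{equation}\label{system}
 \frac{(P+c_j)^2}{1+(-1)^nw\,(P+c_j)}-(-1)^nh_j-Q=0,\qquad j=1,2,3 .
\end{equation}
If we drop $w$ and the error terms in \eqref{ch}, and use $2\theta_j\equiv-\theta_j\pmod{2\pi}$, the system becomes
\[
 P^2+\tfrac12-Q+\tfrac12\Re\big(e^{i(\psi+\theta_j)}Z\big)=0,\qquad
 Z:=4P+e^{-3i\psi}+e^{i(3\psi-\pi r)} .
\]
These three expressions arise from $(P^2+\frac12-Q,\,\Re Z,\,\Im Z)$ by an invertible linear map. The reduced system therefore has the solution
\[
 r=0,\qquad P=-\tfrac12\cos3\psi(n),\qquad Q=P^2+\tfrac12 .
\]
Its Jacobian there is nonzero, because $\partial_P Z=4$ and $\partial_r\Im Z=-\pi\cos3\psi(n)\ne0$.

As $t/\pi$ is rational, only finitely many different reduced systems occur. A nondegenerate zero persists under $C^1$-small perturbations, and moves by at most a constant times their size. We choose first $n_0$ large and then $c_0$ small. For every $n>n_0$ we get a solution $(P_n,Q_n,r_n)$ of \eqref{system}, with $|P_n|\le1$, $|r_n|<\frac14$ and $r_n=O(n^{-5})$. For $n\le n_0$ put $P_n=Q_n=r_n=0$. Define
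\[
 k_n=n+r_n,\qquad\lambda_n=k_n^2,\qquad\rho_{j,n}=1+(-1)^nw(k_n)\big(P_n+c_j(k_n)\big).
\]
For small $c_0$ the numbers $\rho_{j,n}=1+O(n^{-6})$ are positive. Theorem \ref{pt} gives potentials $q_j$ with Dirichlet spectrum $\{\lambda_n\}$ and $A_j(\lambda_n)=(-1)^n\rho_{j,n}$.

By \eqref{hyp}, \eqref{system} and the identity $\rho+\rho^{-1}=2+(\rho-1)^2/\rho$,
\[
 (A_j+B_j)(\lambda_n)=(-1)^n\big(2+w(k_n)^2Q_n\big)+w(k_n)^2h_j(k_n).
\]
This also holds for $n\le n_0$, where $w(k_n)=0$. Hence
\begin{equation}\label{fgex}
 f_{ij}[k]=w\,(c_i-c_j),\qquad g_{ij}[k]=-w\,(c_i-c_j)+w^2(h_i-h_j)
\end{equation}
at all points $k_n$, where $f_{ij}=A_i-A_j$ and $g_{ij}=B_i-B_j$ as before. By Lemma \ref{interp} and the choice of $\eps$, \eqref{fgex} holds for all $k$, and the three potentials agree on $(0,a)\cup(\pi-b,\pi)$. They are distinct because the functions $c_j$ are.

Since $D$ is common to the three potentials, $\delta_{ij}=f_{ij}g_{ij}$. With $\Omega$ as in \eqref{Omega}, formula \eqref{Gamma} becomes $\Gamma=\Omega^2+\delta_{12}\delta_{13}\delta_{23}$, and $\Omega=w^3\det(1,c_j,h_j)$. Finally, \eqref{ch} gives
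\begin{gather*}
 \det(1,c_j,h_j)^2=\tfrac{27}{16}\sin^2(3\psi-\pi k)+o(1),\\
 \prod_{i<j}(c_i-c_j)^2=\tfrac{27}{16}\sin^23\psi+o(1),\qquad
 \sum_{i<j}(c_i-c_j)^2=\tfrac92+o(1).
\end{gather*}
Together with \eqref{fgex}, these imply \eqref{Gasy} and \eqref{dasy}.
\end{proof}

We first use this construction to show that Theorem \ref{main} is optimal.

\begin{theorem}\label{six}
Let $I\subseteq(0,\pi)$ be an interval of length $\ell$, and prescribe any summable potential outside $I$.

(i) For every $c<6$ there are three distinct extensions $q_1,q_2,q_3$ and numbers $\lambda_n,\alpha_n,\beta_n$ such that $\lambda_n\in\sigma_{\alpha_n,\beta_n}(q_j)$ for all $n$ and $j$, and $d(\{\lambda_n\})>c\ell/\pi$. In particular, $\{e^{\pm i\sqrt{\lambda_n}x}\}$ is complete in $L^2(-c\ell,c\ell)$.

(ii) There are two distinct extensions such that every real number is a common eigenvalue for suitable $\alpha,\beta$.
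\end{theorem}

\begin{proof}
A real $\lambda$ is a common eigenvalue for some $\alpha,\beta$ exactly when the matrices $T_{I,j}(\lambda)$ map some nonzero \emph{real} vector to parallel vectors. This property does not involve the potential outside $I$. An affine change of variable preserves it, and also preserves the ratio $d(\{\lambda_n\})/\ell$. So it is enough to prove (i) for one interval and one potential outside it.

Choose $\ell\in(\pi/5,\pi)$ with $c\ell/\pi<6/5$. Apply Lemma \ref{three} with
\[
 t=\pi/5,\qquad\psi_0=-\pi/60,\qquad a=b=(\pi-\ell)/2 .
\]
This is allowed, since $3\psi(n)=\pi(12n-1)/20$ is never an odd multiple of $\pi/2$. Now
\[
 \sin^2(3\psi-\pi k)-\sin^23\psi=-\sin(\pi k)\,\sin\big(\tfrac\pi5(k-\tfrac12)\big)
\]
changes sign at each point of $\mathbb Z\cup(5\mathbb Z+\frac12)$. By \eqref{Gasy}, $\Gamma[k]$ has a real zero near each large point of this set. The squares of these zeros have density $6/5$.

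Let $\lambda$ be one of these squares, and let $v$ be given by Lemma \ref{fricke}(i). Suppose that $v$ is not a multiple of a real vector. In the basis $v,\bar v$ the real matrices $T_i^{-1}T_j$ are then diagonal with unimodular entries. So $\delta_{ij}(\lambda)\ge0$, with equality only if $T_i(\lambda)=T_j(\lambda)$. For large $\lambda$, \eqref{dasy} forces all three matrices to coincide, and then any real vector can replace $v$. This proves (i).

For (ii), take a potential on $I$ that is not symmetric about the midpoint of $I$, and its reflection. The two transfer matrices differ by the interchange of the diagonal entries, so $\delta_{12}\le0$ on $\mathbb R$. Thus $T_1^{-1}T_2$ has trace at least $2$, and hence a real eigenvector, at every real point.
\end{proof}

Example \ref{refl} shows that the condition $2a\ge\pi$ for uniqueness is sharp. The next theorem does the same for Theorem \ref{full}(i), and shows that Theorem \ref{full}(ii) needs some restriction on $a$ and $b$.

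\begin{theorem}\label{examples}
Let $0<b\le a$ and $\alpha=\beta=0$.

(i) If $2a+b/2<\pi$, then $\Iso_{a,b}(q)$ has at least three elements for some $q\in L^2(0,\pi)$.

(ii) If $2a+2b<\pi$, then $\Iso_{a,b}(q)$ contains a continuum of potentials for some $q\in L^2(0,\pi)$.
\end{theorem}

\begin{proof}
For (i), choose a rational multiple $t$ of $\pi$ with $b/2<t<\min(\pi-2a,\pi/4)$. Only countably many values of $\psi_0$ are excluded in Lemma \ref{three}, and its other assumptions hold.

For (ii), let $\mathcal H^s$ be the Hilbert space of real sequences $x$ with $\sum n^{2s}x_n^2<\infty$, and put $\widehat x(t)=\sum_{n\ge1}x_n\cos nt$. This identifies $\mathcal H^s$ with the even periodic functions of mean zero in the Sobolev space of order $s$. Let $\mathcal H^s_a$ be the closed subspace of those $x$ for which $\widehat x=0$ on $(0,2a)$. If $x\in\mathcal H^2_a$, then
\begin{equation}\label{cos}
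 (-1)^nx_n=F(n^2),\qquad F[k]=\frac2\pi\int_0^{\pi-2a}\widehat x(\pi-t)\cos kt\,dt,
\end{equation}
and $F\in\B_{\pi-2a}$. Put $\rho_n=\big(1-(-1)^n/(2n^2)\big)^{-1/2}$. For small $\xi\in\mathcal H^2_a$ let
\[
 \Psi(\xi)_n:=\xi_n+\frac1{\rho_n+\xi_n}-\frac1{\rho_n}
 =\frac{(-1)^n\xi_n}{2n^2}+\frac{\xi_n^2}{\rho_n^2(\rho_n+\xi_n)} .
\]
Multiplication is bounded from $\mathcal H^2\times\mathcal H^2$ to $\mathcal H^4$, so $\Psi$ is a $C^1$ map into $\mathcal H^4$. We regard it as a map into $\mathcal H^4/\mathcal H^4_b$.

Since $2b<\pi-2a$, every class in this quotient contains an infinite-dimensional affine space of sequences $x$ with $\widehat x=0$ on $(\pi-2a,\pi)$. Indeed, multiply a representative by a smooth cutoff, and add smooth functions supported in $(2b,\pi-2a)$ that restore the mean zero. For such an $x$, the sequence $\xi_n=2(-1)^nn^2x_n$ satisfies $\widehat\xi(t)=-2\widehat x''(\pi-t)$. So $\xi\in\mathcal H^2_a$ and $\Psi'(0)\xi=x$. Thus $\Psi'(0)$ maps onto the quotient and has infinite-dimensional kernel. By the implicit function theorem, the small $\xi\in\mathcal H_a^2$ with $\Psi(\xi)\in\mathcal H^4_b$ form an infinite-dimensional manifold through $0$.

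For each such $\xi$, Theorem \ref{pt} gives a potential $q_\xi$ with Dirichlet spectrum $\{n^2\}$ and $A(n^2)=(-1)^n(\rho_n+\xi_n)$. These potentials are distinct. We have $\xi\in\mathcal H^2_a$ and $(\rho+\xi)^{-1}-\rho^{-1}=\Psi(\xi)-\xi\in\mathcal H^2_b$. By \eqref{hyp}, \eqref{cos} and Lemma \ref{interp}, $q_\xi\in\Iso_{a,b}(q_0)$.
\end{proof}

\begin{remark}
Two questions are left open. The first is whether $\Iso_{a,b}(q)$ is always finite when $2a+b\le\pi\le2a+2b$. The second concerns the best constant in Theorem \ref{main} when all eigenvalues come from a single spectrum. The boundary conditions vary in Theorem \ref{six}, and for a single spectrum Theorem \ref{examples}(i) shows only that the constant is at least $5$.
\end{remark}

\appendix
\section{Tools from complex function theory}

The first two theorems can be found in \cite[Chapters 6--8]{BOA} and \cite{LEV}. In both, $F\not\equiv0$ is an entire function of the variable $k$, of exponential type at most $\kappa$ and bounded on $\mathbb R$.

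\begin{theorem}\label{cart}
(i) $|F(k)|\le e^{\kappa|\Im k|}\sup_{\mathbb R}|F|$.

(ii) The integral $\int_{\mathbb R}|\log|F(t)||\,(1+t^2)^{-1}dt$ is finite, and for non-real $k$
\[
 \log|F(k)|\le\kappa|\Im k|+\frac{|\Im k|}\pi\int_{\mathbb R}\frac{\log|F(t)|}{|k-t|^2}\,dt .
\]

(iii) (Ahlfors, Heins) For almost every $\theta\in(0,\pi)$, the quantity $r^{-1}\log|F(re^{i\theta})|$ has a finite limit as $r\to\infty$.
\end{theorem}

\begin{theorem}[Cartwright, Levinson]\label{lev}
The number of zeros of $F$ in $(0,r]$ is at most $(\kappa/\pi+o(1))r$ as $r\to\infty$. Consequently, if $d(\Lambda)>\kappa/\pi$, then $\{e^{\pm i\sqrt\lambda x}\}_{\lambda\in\Lambda}$ is complete in $L^2(-\kappa,\kappa)$.
\end{theorem}

The Paley--Wiener theorem states that an entire function of exponential type at most $\kappa$ that is square integrable on $\mathbb R$ is the Fourier transform of a function in $L^2(-\kappa,\kappa)$. We also use a sampling inequality.

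\begin{theorem}[Duffin, Schaeffer \cite{DS}]\label{ds}
Let $\{k_n\}_{n\in\mathbb Z}$ be real, with $\sup_n|k_n-n|<\infty$ and $\inf_{m\ne n}|k_m-k_n|>0$, and let $\kappa<\pi$. There is $C$ such that $\sup_{\mathbb R}|F|\le C\sup_n|F(k_n)|$ for every entire function $F$ of exponential type at most $\kappa$.
\end{theorem}

For a positive spectrum $\{\lambda_n\}$, the numbers $\pm\sqrt{\lambda_n}$ can be enumerated as such a sequence. Hence $\|F\|\le C\sup_n|F(\lambda_n)|$ for all $F\in\B_\kappa$, $\kappa<\pi$.

\begin{thebibliography}{99}

\bibitem{BEN} C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{BM} A. Beurling and P. Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. 118 (1967), 79--93.

\bibitem{BOA} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{BOR} G. Borg, \emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. 78 (1946), 1--96.

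\bibitem{CG} J. Cilleruelo and M. Z. Garaev, \emph{Concentration of points on two and three dimensional modular hyperbolas and applications}, Geom. Funct. Anal. 21 (2011), 892--904.

\bibitem{DGS} R. del Rio, F. Gesztesy and B. Simon, \emph{Inverse spectral analysis with partial information on the potential, III. Updating boundary conditions}, Internat. Math. Res. Notices 1997, no. 15, 751--758.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{Power series with bounded coefficients}, Amer. J. Math. 67 (1945), 141--154.

\bibitem{GS} F. Gesztesy and B. Simon, \emph{Inverse spectral analysis with partial information on the potential, II. The case of discrete spectrum}, Trans. Amer. Math. Soc. 352 (2000), 2765--2787.

\bibitem{GS2} F. Gesztesy and B. Simon, \emph{On local Borg--Marchenko uniqueness results}, Comm. Math. Phys. 211 (2000), 273--287.

\bibitem{GOL} W. M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"{u}ller Theory, Vol. II, Eur. Math. Soc., Z\"{u}rich, 2009, 611--684.

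\bibitem{HAT} B. Hatino\u{g}lu, \emph{Mixed data in inverse spectral problems for the Schr\"{o}dinger operators}, J. Spectr. Theory 11 (2021), 281--322.

\bibitem{HL} H. Hochstadt and B. Lieberman, \emph{An inverse Sturm--Liouville problem with mixed given data}, SIAM J. Appl. Math. 34 (1978), 676--680.

\bibitem{HOR} M. Horv\'{a}th, \emph{Inverse spectral problems and closed exponential systems}, Ann. of Math. 162 (2005), 885--918.

\bibitem{HS} M. Horv\'{a}th and O. S\'{a}f\'{a}r, \emph{Inverse eigenvalue problems}, J. Math. Phys. 57 (2016), 112102.

\bibitem{LEV} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., Providence, 1996.

\bibitem{MP} N. Makarov and A. Poltoratski, \emph{Two-spectra theorem with uncertainty}, J. Spectr. Theory 9 (2019); arXiv:1612.05165.

\bibitem{MPZ} N. Makarov, A. Poltoratski and A. R. Zhang, \emph{Problems in spectral analysis of canonical Hamiltonian systems}, arXiv:2603.13586.

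\bibitem{MAR} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"{a}user, Basel, 1986.

\bibitem{PT} J. P\"{o}schel and E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, Boston, 1987.

\bibitem{SIM} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{TES} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., Providence, 2014.

\end{thebibliography}

\end{document}
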